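\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\title{Five colours for unique maxima on faces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Wendland proved that every plane graph has a proper colouring with the numbers $1,\ldots,5$ in which the largest colour on each face occurs there only once. His proof rests on a lemma of Fabrici and G\"oring and on Gr\"otzsch's theorem. We give a short proof that needs neither, and quotes no colouring theorem at all. It colours the graph from the outside inwards, alternating between the palettes $\{1,2,3\}$ and $\{3,4,5\}$.
\end{abstract}

\section{Introduction}

By the Four Colour Theorem \cite{AH}, four colours suffice to colour a plane graph properly. Fabrici and G\"oring \cite{FG} asked what happens if the colours are integers and, in addition, the largest colour on each face must occur on exactly one vertex of that face. Following Wendland \cite{W}, we call a proper colouring with this property \emph{capital}, and write $\chi_C(G)$ for the least $k$ such that $1,\ldots,k$ suffice for a capital colouring of $G$. Our plane graphs are finite and loopless; they may be disconnected and may have parallel edges.

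Fabrici and G\"oring showed that $\chi_C(G)\le 6$ and conjectured that $\chi_C(G)\le 4$. Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS} refuted the conjecture, so the following bound is best possible.

\begin{thm}[Wendland \cite{W}]\label{main}
Every plane graph $G$ satisfies $\chi_C(G)\le 5$.
\end{thm}

The proof in \cite{W}, which is the only one we know of, has three stages. It starts from a lemma of \cite{FG} that places the two highest colours. A second induction, over separating cycles of length two and three, makes the uncoloured part triangle-free. Gr\"otzsch's theorem \cite{G} then colours that part. Recently Sedlar and \v{S}krekovski \cite{SS} found a gap in the proof of the first stage and proved a replacement lemma which, as far as they can see, covers its uses in \cite{W}.

We replace all three stages by one induction and a lemma on colouring the corners of a polygon. The outer vertices are coloured from one of the palettes $\{1,2,3\}$ and $\{3,4,5\}$, and the next layer from the other. The palettes clash only in the colour $3$. We arrange that each piece of the uncoloured graph is attached to at most one vertex of colour $3$, and we carry that vertex into the induction. Nothing is used beyond the Jordan curve theorem and basic facts about faces.

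Some ingredients are borrowed. Restricting the colours on the outer face, so that a deleted vertex of high colour dominates the faces around it, is the method of Fabrici and G\"oring \cite{FG}. Allowing three colours at each outer vertex follows Thomassen \cite{T}. Peeling a plane graph into outerplanar layers is a standard device, see Baker \cite{B}, as is the passage to a plane incidence graph, see Zykov \cite{Z}. What we add is the way the two overlapping palettes are fitted together.

\section{Unique maximum colouring with two palettes}

It is convenient to treat edges and faces alike, since an edge is properly coloured exactly when the largest colour on its ends is unique. We therefore work with a simple plane bipartite graph $B$, whose two classes we call \emph{vertices} and \emph{nodes}. An \emph{element} is a vertex or a node. Only vertices are coloured, and a node is \emph{satisfied} if it is isolated or the largest colour on its neighbours occurs on just one of them.

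An element is \emph{outer} if it lies on the boundary of the outer face. Subgraphs keep the drawing of $B$. We use three simple facts.
\begin{enumerate}
\item[(F1)] Let $x$ be an element of a subgraph $H$ of $B$. If a path, possibly trivial, joins $x$ to an outer element of $B$ and meets $H$ only in $x$, then $x$ is outer in $H$. Indeed, the outer face of $H$ contains that of $B$, and hence also the path without $x$.
\item[(F2)] An outer element that is not isolated has an outer neighbour, because one of its edges lies on the boundary of the outer face.
\item[(F3)] If $B$ has at least two vertices, then it has at least two outer vertices. Indeed, either $B$ is a forest and every element is outer, or the boundary of the outer face contains a cycle.
\end{enumerate}

The first lemma colours one layer.

\begin{lem}\label{layer}
Let $S$ be a set of at least two outer vertices of $B$, and let $D_1,\ldots,D_m$ be disjoint connected subgraphs of $B-S$. Let $A_i$ be the set of vertices of $S$ with a neighbour in $D_i$. Given a set $P$ of three colours and a \emph{target} $p_i\in P$ for each $i$, we can colour $S$ from $P$ so that
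\begin{enumerate}
\item if $|A_i|=2$, then the two vertices of $A_i$ have different colours, and
\item if $|A_i|\ge 3$, then exactly one vertex of $A_i$ has colour $p_i$.
\end{enumerate}
Moreover, the colour of any one vertex $w\in S$ may be prescribed.
\end{lem}

\begin{proof}
The case $|S|=2$ is trivial, so let $|S|\ge3$. Place a point $r$ in the outer face and join it, without crossings, to every vertex of $S$. The edges at $r$ order $S$ cyclically. In a separate picture, put $S$ in this order on the corners of a convex polygon $Q$. Then
\begin{itemize}
\item[$(*)$] for $i\ne j$, no segment $ac$ with $a,c\in A_i$ crosses a segment $bd$ with $b,d\in A_j$.
\end{itemize}
For otherwise $a,b,c,d$ are distinct and occur in this order around $r$. The edges $ra$, $rc$ and a path from $a$ to $c$ through $D_i$ then form a cycle that separates $b$ from $d$. But a path from $b$ to $d$ through $D_j$ avoids this cycle.

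Let $Q_i$ be the convex hull of $A_i$. Draw the sides of every $Q_i$ with $|A_i|\ge3$, and the segment $Q_i$ when $|A_i|=2$. By $(*)$ these segments do not cross, so they cut $Q$ into convex \emph{cells}; see Figure~1. Each $Q_i$ with $|A_i|\ge3$ is a cell, since a drawn segment entering its interior would have points of $A_i$ strictly on both sides, contrary to $(*)$. Also by $(*)$, a cell with four or more corners equals $Q_i$ for at most one $i$. Give such a cell the target $p_i$ if this $i$ exists, and give every other cell an arbitrary target in $P$.

\begin{center}
\begin{tikzpicture}[scale=1.35]
\foreach \k in {1,...,8} {\coordinate (s\k) at ({45+45*\k}:1);}
\fill[black!10] (s1)--(s2)--(s3)--(s4)--cycle;
\fill[black!22] (s1)--(s4)--(s5)--(s6)--(s7)--cycle;
\draw (s1)--(s2)--(s3)--(s4)--(s5)--(s6)--(s7)--(s8)--cycle;
\draw (s4)--(s1)--(s7);
\foreach \k/\c in {1/3,2/4,3/5,4/4,5/5,6/4,7/5,8/4}
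  {\fill (s\k) circle (0.045); \node at ({45+45*\k}:1.2) {$\c$};}
\node at (-0.62,0.25) {$Q_1$};
\node at (0.15,-0.2) {$Q_2$};
\end{tikzpicture}\\
Figure 1: Colouring the cells when $P=\{3,4,5\}$, $p_1=5$ and $p_2=3$.
\end{center}

Colour the ends of a side of $Q$ at $w$ differently, giving $w$ its prescribed colour. Now colour the cells one by one, starting with the cell on this side and always crossing a diagonal from a coloured cell into a new one. When a cell is reached, its only coloured corners are the two ends of one side, and their colours differ. If neither has the target colour of the cell, give that colour to a third corner. The corners without the target colour form a path, and we complete its colouring by alternating the other two colours.

Every drawn segment is a side of a cell, so its ends get different colours. Each cell contains its target exactly once, and a triangular cell contains every colour of $P$ exactly once. This gives both conclusions.
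\end{proof}

The second lemma puts the layers together.

\begin{lem}\label{palettes}
Let $B$ be a simple plane bipartite graph and let $P$ be one of the palettes $\{1,2,3\}$ and $\{3,4,5\}$. The vertices of $B$ can be coloured with $1,\ldots,5$ so that every node is satisfied and every outer vertex has a colour in $P$. Moreover, any one outer vertex $w$ may be required to have colour $3$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. If there is at most one, use the colour $3$. Otherwise let $S$ be the set of outer vertices, so that $|S|\ge2$ by (F3). Let $X$ be the set of nodes that have
\[
\text{all their neighbours in $S$, if $P=\{1,2,3\}$;}\qquad
\text{at least two neighbours in $S$, if $P=\{3,4,5\}$.}
\]
Apply Lemma~\ref{layer} to the single nodes of $X$, each with target $\max P$, and the components of $B-S-X$, each with target $3$. This colours $S$ from $P$, with $w$ coloured $3$, so that
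\begin{enumerate}
\item[(a)] every node of $X$ is satisfied if we count only its neighbours in $S$, and
\item[(b)] every component of $B-S-X$ is adjacent to at most one vertex of $S$ of colour $3$.
\end{enumerate}

For each component $D$ of $B-S-X$, define an induced subgraph $B_D$ of $B$ as follows. Start with $D$, add the vertex in (b) if there is one, and delete every node that has a neighbour in $S$ of colour $4$ or $5$. As $B_D$ contains at most one vertex of $S$, it has fewer vertices than $B$. Colour it by induction using \emph{the other palette}, requiring the added vertex, which is outer by (F1), to keep its colour $3$. Each vertex outside $S$ lies in exactly one $B_D$, so we obtain a colouring of $B$. It remains to check that every node $e$ is satisfied.

\paragraph{Case $P=\{1,2,3\}$.} If $e\in X$, then (a) applies. Otherwise $e$ lies in some $B_D$ and is satisfied there. Its only neighbours missing from $B_D$ are vertices of $S$ coloured $1$ or $2$, and we may assume that it has one. Then $e$ is outer in $B_D$ by (F1). Since $e\notin X$, it is not isolated in $B_D$, so by (F2) it has a neighbour that is outer in $B_D$. This neighbour has colour at least $3$. Hence the missing neighbours do not affect the maximum, and $e$ is satisfied.

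\paragraph{Case $P=\{3,4,5\}$.} Suppose first that $e$ has no neighbour in $S$ of colour $4$ or $5$. Then $e\notin X$ by (a), so $e$ lies in some $B_D$ together with all its neighbours, and is satisfied. Now suppose that $e$ has a neighbour $s\in S$ of colour $4$ or $5$. The largest colour on the neighbours of $e$ in $S$ is unique, either by (a) or because $s$ is the only such neighbour. Any neighbour $u\notin S$ of $e$ lies in some $B_D$, and the path $s\,e\,u$ meets $B_D$ only in $u$. By (F1), $u$ is outer in $B_D$, so its colour is at most $3$. Hence $e$ is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Subdivide each edge of $G$ with a node. In each face of $G$, including the outer one, place a node and join it once to every vertex of $G$ on that face. The result is a simple plane bipartite graph, which we colour by Lemma~\ref{palettes} with either palette. The nodes on the edges are satisfied, so the colouring of $G$ is proper. The nodes in the faces are satisfied, so it is capital.
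\end{proof}

\section{Conclusion}

Wendland \cite{W} also proved, by a separate discharging argument, that a capital colouring can be chosen from arbitrary lists of seven integers, and he conjectured that lists of five are enough. We have not treated the list version. Our argument depends on having one colour that is both the top of the lower palette and the bottom of the upper one, and arbitrary lists need not provide such a colour. It would be interesting to know whether colouring layer by layer can nevertheless improve the bound of seven.

\end{document}
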